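\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\mcc}{\mathcal C}
\newcommand{\mco}{\mathcal O}
\newcommand{\mcr}{\mathcal R}
\newcommand{\Up}{\Upsilon}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A short proof of global bifurcation for water waves]{A short proof of global bifurcation for steady gravity water waves with critical layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Constantin, Strauss and Varvaruca on global curves of periodic gravity waves with constant vorticity, including the monotonicity of the profiles and the location of their first self-intersection. Compactness comes from a Poisson equation, and the nodal analysis from one lower bound for positive harmonic functions on a rectangle. The proof needs no commutator estimate, no corner-point lemma, no Darboux--Picard theorem and no third derivatives.
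\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We simplify the construction, due to Constantin, Strauss and Varvaruca \cite{CSV}, of large periodic gravity waves on a flow of constant vorticity over a flat bed. These waves are allowed to overhang and to contain critical layers and stagnation points. Such features are excluded in the earlier global theory of \cite{CS}, and critical layers had been obtained at small amplitude in \cite{W,CV}. The main result of \cite{CSV} has two parts, Theorems 3 and 5 there. The first continues each local bifurcation curve to a unique global, locally analytic curve. The second shows that the curves of the lowest mode consist of waves that descend strictly from crest to trough, until they become unbounded, approach the greatest possible height, or touch themselves above a trough. We prove both parts, for all values of the vorticity, depth and period.

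In \cite{CSV} the first part rests on a H\"older commutator estimate for the Hilbert transform, and most of the difficulty lies in the second. There one has to show that the conformal map of a limiting solution does not degenerate. On the surface this takes separate arguments at the crest, at the trough and in between, using the lemmas of Hopf and Serrin. Below the surface it takes the Darboux--Picard theorem, applied along an approximating sequence. Strict monotonicity then requires both lemmas again, together with $C^3$ regularity and a computation of all second derivatives of the vertical velocity at the corners.

Later work extends the theory to general vorticity \cite{WW2} and to solitary waves \cite{HW}, and shows with computer assistance that overhanging does occur \cite{CH}. The closest simplification known to us is that of Kozlov \cite{K}, who uses a Robin condition for the vertical velocity. He combines it with Hopf's lemma on the surface, and with asymptotic expansions and unique continuation at the corners. His lemma, like the corresponding result in \cite{CH}, assumes that the surface is non-degenerate.

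Section 2 sets up the equations. The formulation is that of \cite{CSV}, and Lemma~\ref{bern} is a condensed form of their derivation of Bernoulli's law from it. In place of the commutator estimate we use the fact that the error in the chain rule for the Dirichlet--Neumann operator is the normal derivative of a solution of Poisson's equation. Wahl\'en and Weber \cite{WW2} gain a derivative from such an equation in their different formulation; see \cite{LS} for the general use of harmonic extensions in commutator estimates.

In Section 3 we construct the global curves. We solve the scalar constraint for the Bernoulli constant, much as is done in \cite{WW1}, so that only one equation remains. As in \cite{CSV}, the abstract tool is the analytic bifurcation theory of Dancer \cite{D} and Buffoni and Toland \cite{BT}.

Section 4 contains the main simplification. From \cite{CSV} we keep the continuation scheme, the use of the vertical velocity, and the observation that Bernoulli's law forces a zero of the derivative of the conformal map on the surface to be multiple. The case analysis is replaced by a single inequality: a positive harmonic function on a rectangle dominates a multiple of the first Dirichlet eigenfunction. This bounds the derivative of the conformal map from below, which excludes interior zeros and multiple boundary zeros together. We then extend the Robin condition into the fluid as an inequality and integrate it vertically. (Applying the boundary operator in the interior is an old device of linear wave theory \cite{L}.) The result is the bound $-v'(x)\ge c\sin x$ for the elevation $v$, which contains strict monotonicity and the non-degeneracy of both crest and trough.

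The published versions of the abstract bifurcation theorem differ in their details, so Appendix~A proves the version we use. We claim no novelty for it.

\section{The free-boundary problem}

Fix $g,h,k>0$, $\Up\in\R$ and $\alpha\in(0,1)$. A steady wave of period $2\pi/k$ and vorticity $\Up$ consists of a periodic domain $\Omega$, lying between the bed $Y=0$ and a curve $\mathcal S$, and a periodic stream function $\psi(X,Y)$ such that
\begin{equation}\label{fb}
\begin{gathered}
\Delta\psi=\Up\ \text{ in }\Omega,\qquad \psi=-m\ \text{ on }Y=0,\\
\psi=0\quad\text{and}\quad |\nabla\psi|^2+2gY=Q\ \text{ on }\mathcal S .
\end{gathered}
\end{equation}
The flux $m$ and the Bernoulli constant $Q$ are among the unknowns.

\subsection{Conformal variables}

Put $d=kh$ and $\mcr_d=\R\times(-d,0)$. Let $C^{j,\alpha}_e$ be the space of even $2\pi$-periodic functions of class $C^{j,\alpha}$, and let $[f]$ be the mean of $f$. The \emph{extension} of $f$ is the periodic harmonic function in $\mcr_d$ equal to $f$ on $y=0$ and to $0$ on $y=-d$. Its $y$-derivative on $y=0$ is denoted by $\G f$. Thus
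\[
\G1=1/d,\qquad \G\cos nx=n\coth(nd)\cos nx,\qquad [f_1\G f_2]=[f_2\G f_1].
\]
By Schauder theory \cite[Chapter 6]{GT}, the map $Z\mapsto(\Delta Z,Z|_{y=-d},Z|_{y=0})$ on periodic functions is an isomorphism of $C^{2,\alpha}(\overline{\mcr_d})$ onto $C^{0,\alpha}\times C^{2,\alpha}\times C^{2,\alpha}$. The same holds with $Z_y|_{y=0}\in C^{1,\alpha}$ as the last entry. In particular, $\G:C^{2,\alpha}_e\to C^{1,\alpha}_e$ is an isomorphism.

Let $(m,Q,v)\in\R^2\times C^{2,\alpha}_e$ with $[v]=h$. Let $V$ and $\zeta$ be the extensions of $v$ and $m-\frac\Up2v^2$, and set
\[
U(x,y)=\int_0^xV_y(t,y)\,dt,\qquad u=U(\cdot,0),\qquad F=V_y+iV_x,\qquad H=\zeta_y+i\zeta_x .
\]
The functions $F$ and $H$ are periodic, holomorphic, and $C^1$ up to the boundary. They are real on the lines $y=-d$, $x=0$ and $x=\pi$. The map $U+iV$ is holomorphic with derivative $F$. Since $[\G v]=1/k$ and $U_y=-V_x$, we have
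\begin{equation}\label{sides}
U(0,y)=0,\qquad U(\pi,y)=\pi/k .
\end{equation}
Finally, put
\[
q=Q-2gv,\qquad B=\G\big(m-\tfrac\Up2v^2\big)+\Up v\,\G v .
\]
As $\zeta_x=-\Up vv'$ on $y=0$,
\begin{equation}\label{kin}
H+\Up vF=B\quad\text{on }y=0 .
\end{equation}

Suppose that $v>0$, and that $U+iV$ is injective with $F\ne0$ on the closed strip. Then $\psi(U,V)=\zeta-m+\frac\Up2V^2$ defines a function on the image that meets the first three conditions of \eqref{fb}. On the surface $|\nabla\psi|=|B|/|F|$, so the fourth condition becomes
\begin{equation}\label{B}
B^2=q|F|^2\quad\text{on }y=0 .
\end{equation}

\subsection{The equations for the surface}

With $P(t)=Qt-gt^2-\frac{\Up^2}{3}t^3$, define
\[
A=\G(P(v))+P'(v)\,\G v-2\Up v\,\G\big(m-\tfrac\Up2v^2\big).
\]
By a \emph{solution} we always mean a triple $(m,Q,v)\in\R^2\times C^{2,\alpha}_e$ with $[v]=h$ and
\begin{equation}\label{sys}
A=[A],\qquad [B^2]=\big[q|F|^2\big],
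\end{equation}
where $F$ is evaluated on $y=0$.

This is the system of \cite[Section 2.2]{CSV}. It is written there with the Hilbert transform $\mcc_d$ of the strip, for which $\G f=[f]/d+\mcc_d(f')$ and $u=x/k+\mcc_d(v-h)$. The two forms agree term by term, because the symmetry of $\G$ gives
\[
[A]=\frac{[P(v)]}{d}+\frac{Q-2\Up m-2gh}{k}-2g\,[v\,\mcc_d(v')].
\]

\begin{lemma}[Bernoulli's Law]\label{bern}
Every solution satisfies \eqref{B}.
\end{lemma}

\begin{proof}
Let $W$ be the extension of $P(v)$, and put $E=[A]-W_y-iW_x$. On $y=0$, the equation $A=[A]$ and \eqref{kin} give
\[
E=P'(v)\overline F-\Up v\,(H+\overline H)=q\overline F-2\Up vB+\Up^2v^2F,
\]
and hence $EF-H^2=q|F|^2-B^2$. So the periodic holomorphic function $EF-H^2$ is real on both boundary lines, and is therefore constant. The constant is zero by the second equation in \eqref{sys}.
\end{proof}

A map is called \emph{compact} if it takes bounded sets to relatively compact sets.

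\begin{lemma}[Chain Rule]\label{chain}
For $p=2,3$, the map $J_p(v)=pv^{p-1}\G v-\G(v^p)$ is compact from $C^{2,\alpha}_e$ to $C^{1,\alpha}_e$.
\end{lemma}

\begin{proof}
We have $J_p(v)=Z_y(\cdot,0)$, where $Z$ is $V^p$ minus the extension of $v^p$. This function vanishes on both boundary lines, and $\Delta Z=p(p-1)V^{p-2}|\nabla V|^2$. As $v$ ranges over a bounded set, the right side is bounded in $C^{1,\alpha}$, hence relatively compact in $C^{0,\alpha}$. So $Z$ ranges over a relatively compact subset of $C^{2,\alpha}$.
\end{proof}

Substituting $\G(v^p)=pv^{p-1}\G v-J_p(v)$ in the definition of $A$, we obtain
\begin{equation}\label{split}
A=2q\,\G v+K,\qquad K=(g-\Up^2v)J_2(v)+\frac{\Up^2}{3}J_3(v)-\frac{2\Up m}{d}\,v .
\end{equation}
By Lemma \ref{chain}, the map $(m,v)\mapsto K$ is compact with values in $C^{1,\alpha}_e$.

\section{Existence theory}

Write $\la=m/h+\Up h/2$. For $v\equiv h$ the function $A$ is constant, $F=1/k$ and $B=\la/k$. The \emph{trivial} solutions are therefore those with $v\equiv h$ and $Q=2gh+\la^2$. For $n\ge1$ the quadratic polynomial
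\[
D_n(\la)=nk\coth(nd)\,\la^2-\Up\la-g
\]
has one positive and one negative root, namely
\[
\la^*_{n,\pm}=\frac{\Up\tanh(nd)}{2nk}\pm\sqrt{\frac{\Up^2\tanh^2(nd)}{4n^2k^2}+\frac{g\tanh(nd)}{nk}} .
\]
Put $m^*_{n,\pm}=h\la^*_{n,\pm}-\Up h^2/2$ and $Q^*_{n,\pm}=2gh+(\la^*_{n,\pm})^2$.

An \emph{arc} is an injective real-analytic map of an open interval into a Banach space. A curve defined on $\R$ is \emph{locally analytic} if near each parameter value it is an arc composed with a homeomorphism of intervals.

\begin{theorem}[Global Bifurcation {\cite[Theorem 3]{CSV}}]\label{glob}
If $m$ is neither one of the numbers $m^*_{n,\pm}$ nor their limit $-\Up h^2/2$, then all solutions near the trivial solution with flux $m$ are trivial. For every $n\ge1$ and either sign there is a continuous curve of solutions
\[
\K_{n,\pm}=\{(m(s),Q(s),v_s):s\in\R\}
\]
with the properties below, and it is unique up to reparametrization.
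\begin{itemize}
\item[(i)] At $s=0$ it passes through $(m^*_{n,\pm},Q^*_{n,\pm},h)$.
\item[(ii)] $v_s=h+s\cos nx+o(s)$ in $C^{2,\alpha}_e$ as $s\to0$.
\item[(iii)] For small $\ep>0$, the points with $0<|s|<\ep$ are exactly the nontrivial solutions in some neighbourhood of $(m^*_{n,\pm},Q^*_{n,\pm},h)$.
\item[(iv)] $Q(s)-2gv_s(x)>0$ for all $s$ and $x$.
\item[(v)] The curve is locally analytic.
\item[(vi)] Either $(\alpha)$
\[
\min\Big\{\frac1{1+\|(m(s),Q(s),v_s)\|_{\R^2\times C_e^{2,\alpha}}},\ \min_{x}\big(Q(s)-2gv_s(x)\big)\Big\}\to0\quad\text{as }s\to\pm\infty,
\]
or $(\beta)$ the curve is periodic in $s$.
\end{itemize}
\end{theorem}

\begin{remark}
The value $m=-\Up h^2/2$ is not set aside in the statement in \cite{CSV}, but it has to be. Bifurcation points accumulate at that trivial solution, and hence so do nontrivial solutions. Also, the injectivity of the local parametrizations in (v) is implicit in \cite{CSV}, where they are uniformizing. Without it a curve could run back and forth along a short arc, and uniqueness would fail.
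\end{remark}

We use the following form of the theorems of Crandall and Rabinowitz \cite{CR}, Dancer \cite{D}, and Buffoni and Toland \cite[Theorem 9.1.1]{BT}; see Appendix A. Call a locally analytic curve $\gamma$ in an open set $\mco$ \emph{complete} if it is periodic, or if $\gamma^{-1}(C)$ is bounded for every compact $C\subset\mco$.

\begin{theorem}[Analytic Bifurcation]\label{abs}
Let $\X,\Y$ be real Banach spaces and let $\mco\subset\R\times\X$ be open. Let $\F:\mco\to\Y$ be real-analytic and vanish at all points $(\la,0)\in\mco$. Assume that
\begin{itemize}
\item[$(H_1)$] $\partial_w\F(\la,w)$ is Fredholm of index zero throughout $\mco$, and $\F^{-1}(0)$ is a countable union of compact sets;
\item[$(H_2)$] at some $(\la^*,0)\in\mco$, the kernel of $\partial_w\F$ is spanned by $w^*\neq0$, and $\partial_\la\partial_w\F\,w^*$ is not in the range of $\partial_w\F$.
\end{itemize}
Then there is a complete curve $\gamma(s)=(\la(s),w_s)$ of zeros of $\F$ with the following properties.
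\begin{itemize}
\item[(a)] $\gamma(0)=(\la^*,0)$ and $w_s=sw^*+o(s)$. For every small $\ep>0$, $\gamma$ maps $\{0<|s|<\ep\}$ homeomorphically onto the set of zeros with $w\ne0$ in a neighbourhood of $(\la^*,0)$.
\item[(b)] Let $\tilde\gamma$ be a complete curve of zeros with $\tilde\gamma=\gamma\circ\tau$ on some open interval, where $\tau$ is continuous. Then $\tau$ extends to a homeomorphism of $\R$ with $\tilde\gamma=\gamma\circ\tau$ everywhere.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{glob}]
Let $\X\subset C^{2,\alpha}_e$ and $\Y\subset C^{1,\alpha}_e$ be the subspaces of functions with mean zero, and write $v=h+w$ with $w\in\X$. The second equation in \eqref{sys} says that
\[
Q=\frac{[B^2]+2g\,[v|F|^2]}{[|F|^2]},\qquad\text{where}\quad [|F|^2]\ge[\G v]^2=k^{-2}.
\]
This defines $Q$ as a real-analytic function of $(\la,w)\in\R\times\X$ that is bounded on bounded sets. With this $Q$, the solutions correspond to the zeros of the real-analytic map
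\[
\F:\R\times\X\to\Y,\qquad \F(\la,w)=A-[A].
\]
Let $\mco$ be the open set where $\min q>0$. It contains $(\la,0)$ exactly when $\la\ne0$.

To check $(H_1)$, differentiate \eqref{split}:
\[
\partial_wA\,\varphi=2q\,\G\varphi+2(\partial_wQ\,\varphi-2g\varphi)\,\G v+\partial_wK\,\varphi .
\]
The last two terms are compact in $\varphi$, since the inclusion $C_e^{2,\alpha}\subset C_e^{1,\alpha}$ is compact and so is the derivative of a compact map. On $\mco$ the operator $2q\G$ is an isomorphism of $C^{2,\alpha}_e$ onto $C^{1,\alpha}_e$. Restricting it to $\X$ lowers the index by one, and projecting onto $\Y$ raises it by one. So $\partial_w\F$ is Fredholm of index zero.

Next, let $\mathcal Q_j$ be the closed set of zeros with $|\la|+\|w\|\le j$ and $q\ge1/j$. On this set
\[
v=\G^{-1}\Big(\frac{[A]-K}{2q}\Big).
\]
Here $[A]$ is bounded, while $K$ and $1/q$ stay in compact subsets of $C^{1,\alpha}_e$. Hence each $\mathcal Q_j$ is compact, and $(H_1)$ holds.

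We now linearize at $w=0$, where the variation of $Q$ only adds a constant to $A$. From the definition of $A$,
\[
\partial_w\F(\la,0)\,\varphi=2\la^2\G\varphi-\frac2k(g+\Up\la)\varphi .
\]
This operator multiplies the $n$th Fourier coefficient by $2D_n(\la)/k$. If $\la\ne0$ is not a root of any $D_n$, the operator is injective and hence invertible. The implicit function theorem then gives the first assertion.

Let $\la=\la^*_{n,\pm}$. As $j\coth(jd)$ is strictly increasing in $j$, the kernel is spanned by $\cos nx$. The range is orthogonal to $\cos nx$, and $D_n'(\la)\neq0$ because the roots of $D_n$ are simple. Thus $(H_2)$ holds.

Theorem \ref{abs} now provides a complete curve $\gamma_{n,\pm}$ in $\mco$, and the corresponding curve $\K_{n,\pm}$ satisfies (i)--(v). If it is not periodic, it lies outside any given $\mathcal Q_j$ for large $|s|$, which is $(\alpha)$. Any other curve with (i)--(vi) is a complete curve of zeros in $\mco$. By (a) it has the form $\gamma_{n,\pm}\circ\tau$ for small $s>0$, with $\tau$ continuous. By (b) it is a reparametrization of $\gamma_{n,\pm}$.
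\end{proof}

\section{Nodal analysis}

Let $\V_\pm$ be the set of triples $(m,Q,v)$ with $[v]=h$ that satisfy
\begin{gather}
v>0\quad\text{and}\quad\pm B>0\quad\text{on }\R,\label{n1}\\
v'<0\ \text{ on }(0,\pi),\qquad v''(0)<0<v''(\pi),\label{n2}\\
u>0\ \text{ on }(0,\pi),\qquad u'(0)>0,\qquad u'(\pi)>0,\label{n3}\\
u<\pi/k\ \text{ on }(0,\pi).\label{n4}
\end{gather}
In particular $v\not\equiv h$ on $\V_\pm$. Conditions \eqref{n2}--\eqref{n4} say that $-v'$, $u$ and $\pi/k-u$ are positive on $[0,\pi]$, apart from simple zeros at those endpoints where symmetry forces them to vanish. This is stable under $C^1$ perturbations of the three functions, so $\V_\pm$ is open among the triples with $[v]=h$.

\begin{theorem}[Global Continuation {\cite[Theorem 5]{CSV}}]\label{cont}
For either sign, the curve $\K_{1,\pm}$ has one of the following two properties.
\begin{itemize}
\item[$(A_1)$] It lies in $\V_\pm$ for all $s>0$, and $(\alpha)$ holds.
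\item[$(A_2)$] It lies in $\V_\pm$ for $0<s<s^*$, where $0<s^*<\infty$. At $s=s^*$ it satisfies \eqref{n1}--\eqref{n3}, and $u\le\pi/k$ on $(0,\pi)$ with equality at some $x_0\in(0,\pi)$.
\end{itemize}
\end{theorem}

The theorem follows from a statement about a single solution, which we prove afterwards.

\begin{lemma}[Strict Inequalities]\label{strict}
Suppose that a nontrivial solution with $q>0$ satisfies
\begin{equation}\label{weak}
v'\le0,\qquad u\le\pi/k,\qquad\pm B\ge0\qquad\text{on }[0,\pi].
\end{equation}
Then it satisfies \eqref{n1}--\eqref{n3}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{cont}]
At $s=0$ we have $v=h$, $u=x/k$ and $B=\la^*_{1,\pm}/k$. Moreover $-v_s'/s\to\sin x$ in $C^1$ as $s\to0$. So the curve lies in $\V_\pm$ for small $s>0$. If it does so for all $s>0$, it never returns to $v\equiv h$. It is then not periodic, and $(A_1)$ holds.

Otherwise let $s^*>0$ be the first parameter at which the curve is outside $\V_\pm$. There \eqref{weak} holds by continuity, and $q>0$ by (iv). If the solution at $s^*$ is nontrivial, Lemma \ref{strict} shows that only \eqref{n4} can fail, and this is $(A_2)$.

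Suppose that it is trivial. It has $\la\ne0$ and is a limit of nontrivial solutions, so it is a bifurcation point. Since $B=\la/k$, \eqref{weak} gives $\la=\la^*_{n,\pm}$ for some $n$, with the same sign as before. By Theorem \ref{abs}(a),
\[
\gamma_{1,\pm}(s)=\gamma_{n,\pm}(\tau(s))\quad\text{and}\quad v_s'=-\tau(s)\big(n\sin nx+o(1)\big)\qquad\text{as }s\uparrow s^*,
\]
where $\tau$ is continuous and $0\ne\tau(s)\to0$. As $v_s'<0$ on $(0,\pi)$, this forces $n=1$ and $\tau(s)>0$. By Theorem \ref{abs}(b), $\tau$ extends to a homeomorphism of $\R$ with $\gamma_{1,\pm}=\gamma_{1,\pm}\circ\tau$. It is decreasing, since $\tau(s)>0=\tau(s^*)$ for $s$ just below $s^*$. It therefore has a fixed point and exchanges the two sides of that point. This contradicts the local injectivity of $\gamma_{1,\pm}$.
\end{proof}

For the proof of Lemma \ref{strict} we work in the rectangle $\mcr=(0,\pi)\times(-d,0)$, and we write $\eta(y)=\sin(-\pi y/d)$. The next estimate is of a standard kind, and its proof adapts Hopf's exponential barrier.

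\begin{lemma}[Lower Bound]\label{low}
If $\Phi\in C(\overline\mcr)$ is harmonic and positive in $\mcr$, then $\Phi\ge c\,\eta(y)\sin x$ on $\overline\mcr$ for some $c>0$.
\end{lemma}

\begin{proof}
Let $\chi=\eta\sin x$, $\mu=1+\pi^2/d^2$ and $\kappa=\min\{1,\pi^2/d^2\}$. Then $\Delta\chi=-\mu\chi$ and
\[
|\nabla\chi|^2\ge\kappa(\eta^2+\sin^2x-2\chi^2)\ge2\kappa\chi(1-\chi).
\]
With $N=\mu/\kappa$ it follows that $\Delta e^{N\chi}=Ne^{N\chi}(N|\nabla\chi|^2-\mu\chi)\ge0$ where $\chi<\frac12$. For small $\delta>0$, the inequality $\Phi\ge\delta(e^{N\chi}-1)$ holds on the compact set $\{\chi\ge\frac12\}\subset\mcr$. It also holds on $\partial\mcr$, where $\chi=0$. By the maximum principle it holds throughout $\overline\mcr$, so $\Phi\ge\delta N\chi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{strict}]
Replacing $(m,\Up)$ by $(-m,-\Up)$ preserves \eqref{sys} and reverses the sign of $B$. As $B$ is even and periodic, we may thus assume that $B\ge0$ on $\R$. Below, $c$ denotes various positive constants.

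\smallskip
\emph{Step 1: a lower bound for $F$.} The harmonic function $U_y=-V_x$ is nonnegative and not identically zero on the top of $\mcr$, and it vanishes on the other three sides. Hence $U_y>0$ in $\mcr$, and so $U<u\le\pi/k$ there. Apply Lemma \ref{low} to $\pi/k-U$, divide by $\pi-x$ and let $x\uparrow\pi$. By \eqref{sides} this gives $U_x(\pi,y)\ge c\,\eta(y)$. Since $U_x=V_y$,
\[
\min v=v(\pi)=\int_{-d}^0U_x(\pi,y)\,dy>0 .
\]
The maximum principle in the strip now yields $V\ge v(\pi)(y+d)/d$, so $F=U_x>0$ on the bottom. As $U(0,-d)=0$ and $U_y\geq0$, it follows that $U>0$ on $(0,\pi]\times[-d,0]$. In particular $u>0$ on $(0,\pi)$.

Lemma \ref{low} thus applies to $U$ and $U_y$ as well, and altogether
\begin{equation}\label{Flow}
U_x(0,y)\ge c\,\eta(y),\qquad U_y(x,y)\ge c\,\eta(y)\sin x,\qquad U_x(\pi,y)\ge c\,\eta(y).
\end{equation}
Since $|F|=|\nabla U|$, for each $x\in[0,\pi]$ the modulus $|F(x,y)|$ is at least a positive multiple of $\eta(y)$. So in $\overline\mcr$ the function $F$ can vanish only on the top.

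\smallskip
\emph{Step 2: $F$ has no zeros.} Suppose that $F(x_0,0)=0$ with $x_0\in[0,\pi]$. By Lemma \ref{bern}, $|F(\cdot,0)|=B/\sqrt q$. This is a $C^1$ function on $\R$ with a minimum at $x_0$, so it is $o(|x-x_0|)$. Hence $F_y=iF_x=0$ at $(x_0,0)$, and $F(x_0,y)=o(|y|)$. This contradicts Step 1.

Therefore $F\ne0$ on $\overline\mcr$, and $B>0$. At $x=0$ and $x=\pi$ the number $u'(x)=F(x,0)$ is nonzero, and it is nonnegative by \eqref{Flow}. This proves \eqref{n1} and \eqref{n3}.

\smallskip
\emph{Step 3: a lower bound for $-v'$.} Define real functions $a,b\in C^1(\overline\mcr)$ by
\[
a+ib=H/F+\Up V .
\]
(The fluid velocity is $(a,-b)$.) Then $b$ is harmonic, and $b_y=a_x-\Up V_x$. On the top, \eqref{kin} gives $a+ib=B/F$, so that by Lemma \ref{bern}
\begin{equation}\label{top}
b=-Bv'/|F|^2,\qquad a^2+b^2=Q-2gv .
\end{equation}
On the other three sides $b=0$. Hence $b>0$ in $\mcr$.

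Differentiating the second identity in \eqref{top} along the top gives $ab_y=-bb_x-(g+\Up a)v'$. Multiply by $a$, add $b^2b_y$ and use \eqref{top}. We obtain
\[
q\,b_y=\big\{bb_y-ab_x+a(g+\Up a)|F|^2/B\big\}\,b\qquad\text{on the top.}
\]
The expression in braces is bounded and $\min q>0$. So for some constant $M$,
\[
b_y+Mb\ge0
\]
on the top. The same inequality holds on the vertical sides, where $b=b_y=0$, and on the bottom, where $b=0\le b_y$. Its left side is harmonic and continuous up to the boundary, so it holds throughout $\mcr$.

Thus $e^{My}b$ is nondecreasing in $y$, and Lemma \ref{low} gives
\[
b(x,0)\ge e^{-Md/2}\,b(x,-d/2)\ge c\sin x .
\]
By \eqref{top}, $-v'\ge c\sin x$ on $[0,\pi]$. Since $v'(0)=v'(\pi)=0$, this implies all of \eqref{n2}.
\end{proof}

\begin{remark}
Every solution in $\V_\pm$ with $q>0$ is a water wave. Indeed, by the proof above, $\operatorname{Im}F<0$ in $\mcr$ and on its open top, while $F>0$ on the other three sides. So $F$ has nonzero mean over every segment in $\overline\mcr$, and $U+iV$ is injective there (the argument of Noshiro and Warschawski). As $0<U<\pi/k$ for $0<x<\pi$, injectivity extends to the closed strip by reflection. Section 2.1 and Lemma \ref{bern} then give a solution of \eqref{fb}. In case $(A_2)$, at $s=s^*$, the points $x_0$ and $2\pi-x_0$ have the same image $(\pi/k,v(x_0))$. The surface thus touches itself strictly above the trough.
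\end{remark}

\appendix

\section{The analytic bifurcation theorem}

We use the following classical facts \cite[Chapter 1]{Ch}. A germ at $0$ of a complex analytic set is a finite union of irreducible germs, each of pure dimension. Distinct irreducible germs of curves meet only at $0$. Each of them has an injective holomorphic parametrization $\omega(t)$ by a small disc, with $\omega(0)=0$ and with one coordinate equal to a power $t^r$.

\begin{proof}[Proof of Theorem \ref{abs}]
Call a zero of $\F$ \emph{regular} if the full derivative of $\F$ is onto there. Let $\Z$ be the closure in $\mco$ of the set of regular zeros.

\smallskip
\emph{The bifurcating arc.} Let $\X_0$ be a closed complement of $w^*$. The map $s^{-1}\F(\la,s(w^*+z))$ extends analytically to $s=0$, and it vanishes at $(s,\la,z)=(0,\la^*,0)$. By $(H_1)$ and $(H_2)$, its derivative in $(\la,z)\in\R\times\X_0$ is invertible there. The implicit function theorem gives an arc $\sigma(s)=(\la(s),s(w^*+z(s)))$ of zeros, which are regular for small $s\neq0$. It contains all nearby zeros with $w\ne0$, by \cite[Theorem 1.7]{CR}. Since $s$ is the $w^*$-coordinate of $\sigma(s)$, the arc has the properties in (a).

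\smallskip
\emph{Branches.} Let $p\in\Z$. The Lyapunov--Schmidt reduction identifies the zeros of $\F$ near $p$, analytically, with those of an analytic germ $f:(\R^{\ell+1},0)\to(\R^\ell,0)$. The regular zeros are those where $df$ has rank $\ell$. Among the irreducible components of the complex zero set of $f$, keep those on which points of rank $\ell$ accumulate at $0$. They are curves, by the implicit function theorem. On each of them some $\ell\times\ell$ minor of $df(\omega(t))$ is not identically zero, so the rank is $\ell$ for all small $t\ne0$.

Suppose that real points of such a curve accumulate at $0$. Their parameters lie on the finitely many rays where $t^r$ is real. After rotating $t$, we may assume that they accumulate along the real axis. Then $\omega(\bar t)=\overline{\omega(t)}$, and by injectivity $\omega(t)$ is real exactly when $t$ is real.

Near $p$, therefore, $\Z$ is the union of finitely many arcs through $p$, which we call the \emph{branches} at $p$. They meet only at $p$, and their other points are regular. Moreover, if one half of an arc of zeros through $p$ lies on a branch, then so does the other half near $p$. This follows from the identity theorem, applied along the arc to the holomorphic functions that define the component. In particular, $\sigma$ is a branch at $(\la^*,0)$.

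\smallskip
\emph{Existence.} A regular point has a single branch, and the other points of $\Z$ do not accumulate in $\mco$. Replace each of the latter by one copy for each of its branches. With the branches as charts, we get a Hausdorff one-dimensional manifold without boundary. Its projection to $\mco$ is proper, because $\Z$ is closed in $\mco$ and each point of $\Z$ has a neighbourhood whose preimage is a finite union of compact intervals.

By $(H_1)$ the manifold is a countable union of compact sets, so the component containing $\sigma$ is a line or a circle. Parametrize this component by $\R$, through a homeomorphism or a periodic covering that agrees with $\sigma$ near $0$. Its projection $\gamma$ is locally analytic, and it is complete by properness.

\smallskip
\emph{Proof of} (b). Extend $\tau$ to a maximal open interval $I$ on which it is continuous and $\tilde\gamma=\gamma\circ\tau$. Like $\tilde\gamma$, the function $\tau$ is locally injective, so it is strictly monotone. A complete curve has no limit in $\mco$ at $\pm\infty$. Hence $\tau$ has a finite limit at an end of $I$ if and only if that end is finite.

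Suppose that $s_0$ is a finite end, and let $\tau_0$ be the limit of $\tau$ there. Near $\tau_0$ the curve $\gamma$ parametrizes a branch at $\gamma(\tau_0)=\tilde\gamma(s_0)$. The curve $\tilde\gamma$ lies on this branch on one side of $s_0$, and hence on both. So $\tau$ extends past $s_0$, a contradiction. Thus $I=\R$ and $\tau$ is onto.
\end{proof}

\end{document}
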